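\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The stochastic heat equation with colored forcing]{An Elementary
Approach to the Stochastic Heat Equation with Spatially-Colored Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foondun and Khoshnevisan proved that the stochastic heat equation for a
L\'evy generator has a unique solution when the correlation function of the
noise has a finite potential, and they bounded its moment Liapounov
exponents. We give a short proof which uses It\^o's formula in place of the
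sharp Burkholder--Davis--Gundy inequality. It yields a better constant and
covers all real moments $p\ge2$. We also give a short proof of their maximum
principle, with a stronger conclusion.

Their two accompanying lower bounds are false as originally stated, in every
dimension. We show this by an example, and prove a variational lower bound
that replaces both.
\end{abstract}

\maketitle

\section{Introduction and Statements of Main Results}

This paper concerns the existence and the growth in time of the solution to
\begin{equation}\label{heat}
 \frac{\partial}{\partial t}u_t(x)=(\mathcal Lu_t)(x)+b(u_t(x))
 +\sigma(u_t(x))\dot F_t(x),\qquad t>0,\ x\in\R^d.
\end{equation}
The setting is that of Foondun and Khoshnevisan \cite{FK}, whose results we
cite by their numbers in the 2010 arXiv version. The functions $b$ and
$\sigma$ are Lipschitz, and $u_0$ is nonrandom, bounded and measurable. The
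operator $\mathcal L$ generates a L\'evy process $X$ with characteristic
exponent $\Psi$, semigroup $P_t$, and jointly measurable transition densities
$p_t$. The centered Gaussian noise $\dot F$ has covariance
$\delta_0(t-s)f(x-y)$. Here $f\ge0$ is symmetric, locally integrable,
tempered, nonnegative definite, and not a.e.\ zero. Its Fourier transform
$\hat f\ge0$ is assumed to be a function.

A \emph{mild solution} is a predictable random field $u$ such that
$\sup_{t\le T}\sup_x\E(|u_t(x)|^2)<\infty$ for every finite $T$ and, almost
surely for each $(t,x)$,
\begin{equation}\label{mild}
 u_t(x)=(P_tu_0)(x)+(\mathcal B\,b(u))_t(x)+(\mathcal A\,\sigma(u))_t(x).
\end{equation}
The linear operators in \eqref{mild} are
\begin{align*}
 (\mathcal BZ)_t(x)&:=\int_0^t\!\!\int p_{t-s}(y-x)Z_s(y)\,\dd y\,\dd s,\\
 (\mathcal AZ)_t(x)&:=\int_0^t\!\!\int p_{t-s}(y-x)Z_s(y)\,F(\dd s\,\dd y),
\end{align*}
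the second being a Walsh integral \cite{Walsh}. Uniqueness is understood up to
modification.

Let $\bar X$ be the difference of two independent copies of $X$. It has
exponent $2\re\Psi$, symmetric densities $\bar p_t$, semigroup $\bar P_t$, and
resolvent $\bar R_\beta:=\int_0^\infty\e^{-\beta t}\bar P_t\,\dd t$. The basic
hypothesis is the following.

\begin{condition}\label{cond}
$(\bar R_\beta f)(0)<\infty$ for every $\beta>0$.
\end{condition}

Growth is measured by the upper Liapounov exponents
\begin{align*}
 \overline\gamma_x(p)&:=\limsup_{t\to\infty}\frac1t\ln\E(|u_t(x)|^p),\\
 \overline\gamma_*(p)&:=\limsup_{t\to\infty}\frac1t\sup_x\ln\E(|u_t(x)|^p).
\end{align*}
Our first result contains the main existence and growth theorem of
\cite{FK}, which is Theorem 1.2 there.

\begin{theorem}\label{th:main}
Under Condition \ref{cond}, equation \eqref{heat} has a unique mild solution.
For every real $p\ge2$,
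\begin{equation}\label{upper}
 \overline\gamma_*(p)\le\inf\{\beta>0:\ Q(p,\beta)<1\}<\infty,
\end{equation}
where
\[
 Q(p,\beta):=\frac{p\,\lip_b}{\beta}
 +\sqrt{p-1}\ \lip_\sigma\sqrt{(\bar R_{2\beta/p}f)(0)}.
\]
\end{theorem}

\begin{remark}
In \cite{FK}, $p$ is an even integer and $\sqrt{p-1}$ is replaced by the
largest zero $z_p$ of the Hermite polynomial
$\mathrm{He}_p(x)=x^p-\binom p2x^{p-2}+\cdots$. The $p$ zeros are real and
symmetric about $0$, and their squares add up to $p(p-1)$. Hence
$z_p\ge\sqrt{p-1}$, and \eqref{upper} implies the bound of \cite{FK}.
\end{remark}

\begin{remark}
Our proof does not use $\hat f$, so it also applies to $f\equiv1$. In that
case take $b\equiv0$, $\sigma(z)=\kappa z$ and $u_0\equiv1$. Then $u$ is a
geometric Brownian motion, and both the exponent and the infimum in
\eqref{upper} equal $p(p-1)\kappa^2/2$. In this sense the factor $\sqrt{p-1}$
is optimal.
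\end{remark}

Let us place the proof among the earlier ones. Existence for constant $u_0$ is
due to Dalang \cite{Dalang}. The exponentially weighted norms that we use come
from \cite{FK09,FK}, and their combination with Minkowski's inequality is
familiar from Conus and Khoshnevisan \cite{CoK}. The shortest arguments known
to us are of this type; see Huang \cite{Huang} and Chen and Huang \cite{CH}.
To reach the constant $z_p$, they all invoke Davis's determination
\cite{Davis} of the best constant in the Burkholder--Davis--Gundy inequality.

That theorem is the one deep ingredient, and it can be dropped. Davis's
inequality controls the $L^{p/2}$ norm of a time integral, but the next step of
these proofs moves the norm inside the integral. For the resulting quantity,
one application of It\^o's formula gives a better constant. This martingale
inequality is Zakai's \cite{Zakai} (see also \cite{PR}), and we prove it in
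full. A single contraction estimate then gives existence, uniqueness and
\eqref{upper} together. For the \emph{linear} equation the factor $p-1$ is
already familiar; see \cite{HLN}, where hypercontractivity is used, and
\cite{BCCK}.

The next result identifies Condition \ref{cond} with Dalang's condition
$\Upsilon(1)<\infty$, where
\[
 \Upsilon(\beta):=\frac1{(2\pi)^d}\int\frac{\hat f(\xi)}{\beta+2\re\Psi(\xi)}\,\dd\xi.
\]

\begin{theorem}[The maximum principle]\label{th:max}
For every $\beta>0$,
\[
 (\bar R_\beta f)(0)=\sup_x(\bar R_\beta f)(x)=\Upsilon(\beta).
\]
Condition \ref{cond} is equivalent to $\Upsilon(1)<\infty$. When it holds,
$\bar R_\beta f$ is continuous and vanishes at infinity.
\end{theorem}

This strengthens \cite[Theorem 1.5]{FK}, where the last assertion is obtained
only up to a null set, and for lower semicontinuous $f$.

We turn to lower bounds. The solution is called \emph{weakly intermittent} if
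$\overline\gamma_*(p)<\infty$ for all $p\ge2$ and
$\inf_x\overline\gamma_x(2)>0$. The following hypothesis is used in \cite{FK}.

\begin{condition}\label{sym}
Both $\hat f$ and $\re\Psi$ are functions of $|\xi_1|,\dots,|\xi_d|$, and
$\hat f$ is nonincreasing in each of these variables.
\end{condition}

Assume Conditions \ref{cond} and \ref{sym}, and let $b\equiv0$. Theorem 1.8 of
\cite{FK} asserts that if $\inf u_0>0$ and $\sigma(z)\ge\kappa|z|$ with
$\kappa>0$, then
\begin{equation}\label{false}
 \inf_x\overline\gamma_x(2)\ge
 \sup\{\beta>0:\ (\bar R_\beta f)(0)\ge2^{d-1}/\kappa^2\}.
\end{equation}
Theorem 1.11 there asserts that $\overline\gamma_x(2)>0$ if
$(\bar R_0f)(0)=\infty$, $\sigma\ge0$,
$\liminf_{|z|\to\infty}\sigma(z)/|z|>0$, the solution is positive, and
$\inf u_0$ is large. We cannot reprove these two statements, because they are
false.

\begin{theorem}\label{th:counter}
Let $d\ge1$ and $\alpha\in(0,2]$ with $\alpha<d$. Put
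$\Psi(\xi)=\|\xi\|^\alpha$ and $f(x)=(1+\|x\|^2)^{-\alpha/2}$. Then Conditions
\ref{cond} and \ref{sym} hold, and $(\bar R_0f)(0)=\infty$.

There is $\kappa_0>0$ with the following property. If $b\equiv0$,
$\sigma(z)=\kappa|z|$ with $0<\kappa<\kappa_0$, and $u_0$ is any positive
constant, then $u_t(x)>0$ a.s.\ and $\overline\gamma_x(2)=0$ for all $t$ and
$x$.
\end{theorem}

In this example the right side of \eqref{false} is positive. The faulty step in
\cite{FK} is the claim that, for $z$ and $z'$ in a common orthant, each
coordinate of $z-z'$ is at most that of $z$ in absolute value. The authors
published a correction \cite{FKc}. We know it only through
\cite[\S6]{BJ} and \cite{CK}; the latter describes its conclusion as weak
intermittency for large $\kappa$.

The example is suggested by Hardy's inequality, whose role for inverse-square
correlations is known from Mueller and Tribe \cite{MT}. For $\alpha=2$ it also
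shows that the criterion ``$\Upsilon(0)=\infty$ implies intermittency,'' stated
in the arXiv versions of \cite{CK,HLN}, fails for this critical rate of decay.

Here is a valid lower bound. Define
\[
 \Lambda(\kappa):=\sup_g\left\{\frac{\kappa^2}{(2\pi)^d}
 \iint\hat f(\xi-\zeta)g(\xi)g(\zeta)\,\dd\xi\,\dd\zeta
 -2\int\re\Psi(\xi)\,g(\xi)^2\,\dd\xi\right\},
\]
where $g$ ranges over the real, bounded, compactly supported functions with
$\int g^2=1$.

\begin{theorem}\label{th:lower}
Assume Condition \ref{cond}. Let $b\equiv0$, $\kappa>0$ and
$\eta:=\inf u_0>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(z)\ge\kappa|z|$ for all $z$;
\item[(b)] $\sigma\ge0$, $u_t(x)\ge0$ a.s.\ for all $(t,x)$, and there is
$A\in[0,\eta/2)$ such that $\sigma(z)\ge\kappa z$ for $z\ge A$.
\end{enumerate}
Then $\inf_x\overline\gamma_x(2)\ge\Lambda(\kappa)$. In particular, $u$ is
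weakly intermittent if $\Lambda(\kappa)>0$.
\end{theorem}

Condition \ref{sym} is not needed here, and (b) says explicitly how large the
initial data should be. For $\mathcal L=\frac12\Delta$, $\sigma(z)=\kappa z$
and $u_0\equiv1$, Huang, L\^e and Nualart \cite{HLN} showed by large deviations
that this variational quantity is the exact exponent. Our proof instead uses
the classical Schur test, in the manner of the Birman--Schwinger principle.

\begin{remark}\label{rem:tests}
Two choices of $g$ give explicit bounds.

(i) Let $g$ be constant on $B=[-a,a]^d$ and zero elsewhere. Since
$|B\cap(B+\xi)|\ge2^{-d}|B|$ for $\xi\in B$,
\[
 \Lambda(\kappa)\ge\frac{\kappa^2}{(4\pi)^d}\int_B\hat f-2\sup_B\re\Psi.
\]
Thus $\Lambda(\kappa)>0$ for all large $\kappa$. If $\Psi(\xi)=\|\xi\|^q$ and
$f(x)=\|x\|^{-\alpha}$ with $0<\alpha<q\wedge d$, the two terms have orders
$a^\alpha$ and $a^q$. In that case $\Lambda(\kappa)>0$ for every $\kappa>0$.

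(ii) Assume Condition \ref{sym}, and let $B=\prod_j[a_j,2a_j]$ with $a_j>0$.
For $\xi,\zeta\in B$ we have
$\hat f(\xi-\zeta)^2\ge\hat f(\xi)\hat f(\zeta)$. Put
\[
 g:=\frac{\mathbf 1_B\,\hat f^{1/2}}{\beta+2\re\Psi},\qquad
 J:=\int_B\frac{\hat f}{\beta+2\re\Psi}=\int(\beta+2\re\Psi)g^2 .
\]
The double integral in the definition of $\Lambda$ is then at least $J^2$.
After normalizing $g$, we see that $\Lambda(\kappa)\ge\beta$ whenever
$\kappa^2J\ge(2\pi)^d$. As we understand it, passing from an orthant to such a
box is the repair made in \cite{FKc}.
\end{remark}

Section \ref{sec:max} proves Theorem \ref{th:max}. Theorem \ref{th:main} is
proved in \S\ref{sec:exist}, which can be read on its own. Theorems
\ref{th:lower} and \ref{th:counter} are proved in \S\ref{sec:lower} and
\S\ref{sec:counter}. No result of \cite{FK} is used. We do not discuss the
parts of \cite{FK} on additive noise and on measure-valued initial data.

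Throughout, $\|\cdot\|_p$ is the $L^p(\mathrm P)$ norm, $\lip_g$ is the
Lipschitz constant of $g$, and
$\hat g(\xi):=\int\e^{i\xi\cdot x}g(x)\,\dd x$. Unmarked integrals are over
$\R^d$. We shall often use the identity
\begin{equation}\label{replica}
 \iint p_t(z-x)p_t(z'-y)g(z-z')\,\dd z\,\dd z'=(\bar P_tg)(x-y)
 \qquad(g\ge0),
\end{equation}
which restates the definition of $\bar X$.

\section{Positive-Definite Functions and the Maximum Principle}\label{sec:max}

We begin with a version, for densities, of an energy inequality from
\cite[Chapter 3]{FK}. For densities, Fatou's lemma is enough.

\begin{lemma}\label{lem:energy}
If $0\le g\in L^1(\R^d)$, then
\[
 \frac1{(2\pi)^d}\int|\hat g|^2\hat f\le\iint f(x-y)g(x)g(y)\,\dd x\,\dd y.
\]
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$ equality holds, by the definition of $\hat f$. By Fatou's
lemma, the left side is lower semicontinuous under convergence in $L^1$.

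If $g$ is bounded and compactly supported, mollify it. The mollifications
converge a.e., are uniformly bounded, and are supported in a fixed ball. The
right sides therefore converge, because $f$ is locally integrable. For general
$g$, use the truncations $(g\wedge n)\mathbf 1_{\{\|x\|\le n\}}$. The right
sides now converge by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Apply the lemma to $g=p_t$ and integrate against $\e^{-\beta t}\dd t$. By
\eqref{replica}, $\Upsilon(\beta)\le(\bar R_\beta f)(0)$. This settles the case
$\Upsilon(\beta)=\infty$. Otherwise,
\[
 \pi(x):=\frac1{(2\pi)^d}\int
 \frac{\e^{-i\xi\cdot x}\hat f(\xi)}{\beta+2\re\Psi(\xi)}\,\dd\xi
\]
is continuous, vanishes at infinity, and satisfies
$|\pi|\le\pi(0)=\Upsilon(\beta)$. We claim that $\bar R_\beta f=\pi$
everywhere.

If $0\le\phi\in C_c^\infty$, then $f*\phi$ is the inverse Fourier transform of
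the integrable function $\hat f\hat\phi$. The theorems of Tonelli and Fubini
give $(\bar R_\beta f)*\phi=\bar R_\beta(f*\phi)=\pi*\phi$. Hence
$\bar R_\beta f=\pi$ a.e. Since $\bar X_t$ has a density, it follows that for
\emph{every} $x$ and $t>0$,
\[
 \int_t^\infty\e^{-\beta s}(\bar P_sf)(x)\,\dd s
 =\e^{-\beta t}(\bar P_t\bar R_\beta f)(x)=\e^{-\beta t}(\bar P_t\pi)(x).
\]
Letting $t\downarrow0$ proves the claim. Finally,
$\Upsilon(\beta)\le\max(1,1/\beta)\Upsilon(1)$, which gives the asserted
equivalence.
\end{proof}

\section{The Nonlinear Equation}

\subsection{Existence and Uniqueness}\label{sec:exist}

The first lemma takes the place of Davis's theorem.

\begin{lemma}[Zakai]\label{lem:zakai}
Let $M$ be a continuous local martingale with $M_0=0$ and
$\langle M\rangle_r=\int_0^ra_s\,\dd s$. For every real $p\ge2$,
\[
 \|M_t\|_p^2\le(p-1)\int_0^t\|a_s\|_{p/2}\,\dd s.
\]
\end{lemma}

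\begin{proof}
By stopping and Fatou's lemma, we may assume that $M$ is bounded. Let
$y(s):=\epsilon+\E(|M_s|^p)$ with $\epsilon>0$. By It\^o's formula $y$ is
absolutely continuous, and by H\"older's inequality, for a.e.\ $s$,
\[
 y'(s)=\tfrac{p(p-1)}2\,\E\big(|M_s|^{p-2}a_s\big)
 \le\tfrac{p(p-1)}2\,y(s)^{1-2/p}\|a_s\|_{p/2}.
\]
That is, $(y^{2/p})'\le(p-1)\|a_s\|_{p/2}$. Integrate and let
$\epsilon\downarrow0$.
\end{proof}

For $p\ge2$, $\beta>0$ and $T\in(0,\infty]$, define
\[
 N(Z)=N_{p,\beta,T}(Z):=\sup_{0\le t<T}\ \sup_x\ \e^{-\beta t/p}\|Z_t(x)\|_p.
\]
The predictable fields with $N(Z)<\infty$, modulo modifications, form a Banach
space. Indeed, a series with summable norms converges a.s.\ at each $(t,x)$, and
its sum is predictable.

\begin{lemma}\label{lem:norm}
Assume Condition \ref{cond}. If $Z$ is predictable and $N(Z)<\infty$, then
$\mathcal BZ$ and $\mathcal AZ$ are well defined and have predictable
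modifications.\footnote{This point is routine, and arises in every proof; we
recall the argument of \cite{SY}. Replace $p_{t-s}(y-x)$ by a Borel kernel
$k(t,x;s,y)$. Suppose $k=k_1(t,x)k_2(s,y)$, where both factors are bounded and
$k_2$ has bounded support. Then each integral is $k_1$ times a continuous
adapted process, so it is predictable. Next suppose that predictable fields
$I^n$ converge in probability at every $(t,x)$. Let $n_j(t,x)$ be the least $n$
with $\sup_{m\ge n}\E(|I^m_t(x)-I^n_t(x)|\wedge1)\le2^{-j}$. This index is
Borel in $(t,x)$, so $\lim_jI_t^{n_j(t,x)}(x)$ is a predictable modification of
the limit. The monotone class theorem now covers bounded kernels with bounded
support in $(s,y)$, and truncation covers $p_{t-s}(y-x)$. At each step the
integrals converge in $L^2(\mathrm P)$, by dominated convergence.} Moreover,
\[
 N(\mathcal BZ)\le\frac p\beta\,N(Z),\qquad
 N(\mathcal AZ)\le\sqrt{(p-1)(\bar R_{2\beta/p}f)(0)}\ N(Z).
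\]
\end{lemma}

\begin{proof}
Fix $t<T$ and $x$. Minkowski's inequality gives the first bound:
\[
 \|(\mathcal BZ)_t(x)\|_p\le N(Z)\int_0^t\e^{\beta s/p}\,\dd s
 \le\frac p\beta\,\e^{\beta t/p}N(Z).
\]
For the second, put
\[
 a_s:=\iint p_{t-s}(y-x)p_{t-s}(z-x)f(y-z)Z_s(y)Z_s(z)\,\dd y\,\dd z.
\]
Since $\|Z_s(y)Z_s(z)\|_{p/2}\le\e^{2\beta s/p}N(Z)^2$, Minkowski's inequality
and \eqref{replica} give
\begin{align*}
 \int_0^t\|a_s\|_{p/2}\,\dd s
 &\le N(Z)^2\int_0^t\e^{2\beta s/p}(\bar P_{t-s}f)(0)\,\dd s\\
 &\le\e^{2\beta t/p}N(Z)^2(\bar R_{2\beta/p}f)(0).
\end{align*}
The same bound holds for $|Z|$, so the Walsh integral
\[
 M_r:=\int_0^r\!\!\int p_{t-s}(y-x)Z_s(y)\,F(\dd s\,\dd y),\qquad 0\le r\le t,
\]
exists. It is a continuous martingale with
$\langle M\rangle_r=\int_0^ra_s\,\dd s$ \cite[Chapter 2]{Walsh}, and
$M_t=(\mathcal AZ)_t(x)$. Now apply Lemma \ref{lem:zakai}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
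Let $\Phi(u)$ denote the right side of \eqref{mild}. Bounded fields have finite
norm, and $b$ and $\sigma$ are Lipschitz. By Lemma \ref{lem:norm}, $\Phi$
therefore maps our Banach space into itself, and
\begin{equation}\label{contraction}
 N(\Phi(u)-\Phi(v))\le Q(p,\beta)\,N(u-v).
\end{equation}
By dominated convergence, $Q(p,\beta)\to0$ as $\beta\to\infty$. Take any
$\beta$ with $Q(p,\beta)<1$, and take $T=\infty$. Banach's theorem gives a fixed
point $u$. It is a mild solution, and
$\E(|u_t(x)|^p)\le N(u)^p\e^{\beta t}$. Thus $\overline\gamma_*(p)\le\beta$.

Any two mild solutions have finite norm when $p=2$ and $T<\infty$. They agree
on $[0,T)$, by \eqref{contraction} with $\beta$ large. This proves uniqueness,
and shows that $u$ does not depend on the choice of $p$ and $\beta$.
\end{proof}

\subsection{Intermittency}\label{sec:lower}

We compare $u$ with the solution $v$ of the linear equation
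$v=1+\kappa\mathcal Av$. For nonnegative functions $m_t(x,y)$, define
\[
 (Km)_t(x,y):=\int_0^t\dd s\iint
 p_{t-s}(z-x)p_{t-s}(z'-y)f(z-z')m_s(z,z')\,\dd z\,\dd z'.
\]
By \eqref{replica}, $K$ preserves the class of functions that depend on $(x,y)$
only through $x-y$. On that class,
\begin{equation}\label{K}
 (Km)_t=\int_0^t\bar P_s(fm_{t-s})\,\dd s.
\end{equation}

The iterates $v^0:=1$ and $v^{n+1}:=1+\kappa\mathcal Av^n$ converge to $v$ in
$L^2(\mathrm P)$, by \eqref{contraction}. The Walsh isometry and induction give
$\E[v^n_t(x)v^n_t(y)]=\sum_{j\le n}\kappa^{2j}(K^j1)_t(x-y)$. Hence
\[
 w_t(x-y):=\E[v_t(x)v_t(y)]=\sum_{j=0}^\infty\kappa^{2j}(K^j1)_t(x-y).
\]
By the Cauchy--Schwarz inequality, $w_t\le w_t(0)$. For $\beta>0$ put
$h_\beta:=\beta\int_0^\infty\e^{-\beta t}w_t\,\dd t$ and
$T_\beta g:=\bar R_\beta(fg)$. Taking Laplace transforms in \eqref{K}, we find
\begin{equation}\label{h}
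 h_\beta=\sum_{j=0}^\infty\kappa^{2j}T_\beta^j1
 =\bar R_\beta(\beta+\kappa^2fh_\beta),\qquad 1\le h_\beta\le h_\beta(0).
\end{equation}

\begin{lemma}\label{lem:schur}
If $h_\beta(0)<\infty$, then $\Lambda(\kappa)\le\beta$.
\end{lemma}

\begin{proof}
Write $h:=h_\beta$, $k:=\beta+\kappa^2fh$ and
$r:=\int_0^\infty\e^{-\beta t}\bar p_t\,\dd t$. The function $r$ is symmetric
and integrable, and $\hat r=1/(\beta+2\re\Psi)$. By \eqref{h}, $k$ is positive
and a.e.\ finite, and $h=r*k$. For $q\in L^2(\R^d)$ we have
\[
 2|q(x)q(y)|\le|q(x)|^2\frac{k(y)}{k(x)}+|q(y)|^2\frac{k(x)}{k(y)}.
\]
Integrate this against $r(x-y)\,\dd x\,\dd y$. By Plancherel's theorem,
\begin{equation}\label{schur}
 \frac1{(2\pi)^d}\int\frac{|\hat q|^2}{\beta+2\re\Psi}\le\int|q|^2\,\frac hk.
\end{equation}

Let $g\in C_c^\infty$ be real with $\int g^2=1$, and define the Schwartz
function $\phi$ by $\hat\phi=(2\pi)^{d/2}g$. Put
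\[
 q:=\kappa^2(f\wedge n)\phi,\qquad
 I:=\int q\bar\phi=\kappa^2\int(f\wedge n)|\phi|^2,\qquad
 D:=\int(\beta+2\re\Psi)g^2.
\]
Since $\kappa^2(f\wedge n)h\le k$, the right side of \eqref{schur} is at most
$I$. Plancherel's theorem and the Cauchy--Schwarz inequality now give
$I^2\le DI$. Thus $I\le D$, and letting $n\to\infty$,
\[
 \frac{\kappa^2}{(2\pi)^d}\iint\hat f(\xi-\zeta)g(\xi)g(\zeta)\,\dd\xi\,\dd\zeta
 =\kappa^2\int f|\phi|^2\le\beta+2\int\re\Psi\,g^2.
\]
The two outer expressions are $L^2$-continuous in $g$ among functions supported
in a fixed ball, because $\hat f$ is locally integrable and $\Psi$ is
continuous. So the inequality extends to every $g$ in the definition of
$\Lambda(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
In case (a) set $A:=0$. In both cases,
\begin{equation}\label{sigma}
 \sigma(z)\sigma(z')\ge\kappa^2\,[zz'-A(z+z')]_+
\end{equation}
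for the values $z,z'$ taken by the solution. This is clear in case (a). In case
(b) it follows from $\sigma(z)\ge\kappa(z-A)_+$ and the inequality
$(z-A)_+(z'-A)_+\ge(z-A)(z'-A)-A^2$, which holds for $z,z'\ge0$.

Define
\[
 m_t(x,y):=\E\big[u_t(x)u_t(y)-A(u_t(x)+u_t(y))\big],\qquad c:=\eta(\eta-2A)>0.
\]
Since $\E u_t=P_tu_0\ge\eta$, the Walsh isometry and \eqref{sigma} give
\begin{align*}
 m_t(x,y)&\ge\big((P_tu_0)(x)-A\big)\big((P_tu_0)(y)-A\big)-A^2
 +\kappa^2(Km_+)_t(x,y)\\
 &\ge c+\kappa^2(Km_+)_t(x,y).
\end{align*}
Thus $m=m_+$, and iteration yields $m\ge c\sum_j\kappa^{2j}K^j1$. In
particular,
\[
 \E(|u_t(x)|^2)\ge m_t(x,x)\ge c\,w_t(0)\ge c.
\]
It follows that $\overline\gamma_x(2)\ge0$, and that $h_\beta(0)<\infty$ for
every $\beta>\overline\gamma_x(2)$. Lemma \ref{lem:schur} gives
$\Lambda(\kappa)\le\overline\gamma_x(2)$. The last assertion follows from
Theorem \ref{th:main}.
\end{proof}

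\subsection{A Counterexample}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{th:counter}]
We first check the hypotheses. Condition \ref{cond} holds because $f\le1$. The
formula
\[
 f(x)=\frac1{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha/2-1}\e^{-s}\e^{-s\|x\|^2}\,\dd s
\]
shows that $\hat f$ is a mixture of centered Gaussians, so Condition \ref{sym}
holds. By scaling,
\[
 (\bar R_0f)(0)\ge\mathrm P\{\|\bar X_1\|\le1\}
 \int_0^\infty(1+t^{2/\alpha})^{-\alpha/2}\,\dd t=\infty.
\]

Next we bound the second moment of $v$. The stable density $\bar p_t$ is a
mixture of centered isotropic Gaussians, hence radially nonincreasing. Together
with scaling, this gives $\bar p_t(x)\le C\min(t^{-d/\alpha},\|x\|^{-d})$.
Splitting the integral at $t=\|x\|^\alpha$, we obtain
\[
 \int_0^\infty t^{s/\alpha-1}\bar p_t(x)\,\dd t\le C\|x\|^{s-d}\qquad(0<s<d).
\]
Fix $0<a<\min(\alpha,d-\alpha)$ and put $\rho(x):=(1+\|x\|)^{-a}$. If
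$0<s<d-a$, then
\[
 \int\|x-y\|^{s-d}(1+\|y\|)^{-s-a}\,\dd y\le C\rho(x).
\]
Indeed, the integral is bounded in $x$, and it is at most $C\|x\|^{-a}$ by
scaling.

Use the last two displays with $s=\alpha$ and the bound $\e^{-\beta t}\le1$.
Then use them with $s=\alpha-a$ and the bound
$\e^{-\beta t}\le(\beta t)^{-a/\alpha}$. We get
\[
 T_\beta\rho\le C_1\rho,\qquad T_\beta1\le C_2\beta^{-a/\alpha}\rho,
\]
where $C_1$ and $C_2$ do not depend on $\beta$. If
$\kappa<\kappa_0:=C_1^{-1/2}$, the series in \eqref{h} therefore converges at
$0$ for every $\beta>0$. By \eqref{K} and induction, $w_t(0)$ is nondecreasing
in $t$. Hence
\[
 1\le\E(|v_t(x)|^2)=w_t(0)\le\e^{\beta t}h_\beta(0)<\infty
 \qquad\text{for every }\beta>0.
\]
So the second Liapounov exponent of $v$ is zero.

It remains to show that $v>0$. For then $\eta v$ solves \eqref{heat} with
$\sigma(z)=\kappa|z|$ and $u_0\equiv\eta$, and it equals $u$ by uniqueness.
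Positivity follows from the usual Feynman--Kac formula (compare \cite{CM}),
which we verify.

Since $f$ is continuous and $f(0)=1$, point masses are unit vectors in the
Hilbert space of the spatial covariance. An orthonormal basis of that space
gives continuous functions $e_j$ and independent Brownian motions $W^j$ such
that
\[
 \sum_je_j(x)e_j(y)=f(x-y),\qquad
 F(\dd s\,\dd y)=\sum_je_j(y)\,\dd y\,\dd W^j_s.
\]
Take $X$ independent of $F$, and let $\E_X$ denote averaging over $X$. For
$s\le t$ put
\[
 Y_s^{t,x}:=\exp\Big(\kappa\sum_j\int_0^se_j(x+X_{t-r})\,\dd W_r^j
 -\tfrac12\kappa^2s\Big),\qquad V_t(x):=\E_XY_t^{t,x}>0.
\]
Measurable versions are chosen as in the footnote to Lemma \ref{lem:norm}, with
the path of $X$ as a further parameter. For a fixed path, $Y^{t,x}$ is an
exponential martingale with second moment $\e^{\kappa^2s}$, and
\[
 Y_t^{t,x}=1+\kappa\sum_j\int_0^tY_s^{t,x}\,e_j(x+X_{t-s})\,\dd W_s^j.
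\]
The increments of $X$ are independent and stationary, so the average of
$Y_s^{t,x}$ given $X_{t-s}$ and $F$ is $V_s(x+X_{t-s})$. Applying $\E_X$ and
the stochastic Fubini theorem yields $V=1+\kappa\mathcal AV$. Also,
$\E(V_t(x)^2)\le\e^{\kappa^2t}$ by Jensen's inequality. By uniqueness,
$v=V>0$.
\end{proof}

\end{document}
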